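\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Psk}{\mathcal{P}_{sk}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Cobordisms of words and step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of Turaev's theorem that cobordant nanowords have cobordant pairings. The same argument yields his estimates of the bridge metrics, with no restriction on the coefficients.
\end{abstract}
\maketitle

\section{Introduction}

A nanoword is a word in which each letter occurs twice and carries a label from a set $\alpha$ with involution. Nanowords generalize the Gauss words of curves on surfaces. Turaev defined their homotopy in \cite{tw} and their cobordism in \cite{tc}. The basic move of cobordism, surgery, erases several segments of a word, each symmetric about its midpoint.

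With a nanoword $w$ Turaev associates a skew-symmetric form $p(w)$, modelled on intersection numbers of loops. The main theorem of \cite{tc}, Theorem 7.3.1, says that $p$ is a homomorphism from the cobordism group of nanowords to a cobordism group of such forms. The difficulty lies in the invariance under surgery. In \cite{tc} this is reduced to fixed-point-free involutions and then to a two-element set $\alpha$. There the word is realized by a loop on a surface, the form is identified with an intersection form, and a 3-manifold is built in which the relevant loops bound. A further study of singular surfaces in 3-manifolds gives lower bounds for the bridge metric and the weak bridge pseudo-metric. These bounds involve a coefficient homomorphism $\varphi$, which is required to send all labels to $\pm1\in\ZZ$. Problem 1 in \cite[Sect.~15]{tc} asks for combinatorial proofs and suggests that they might allow other $\varphi$. It also mentions an incomplete combinatorial approach in the first arXiv version of \cite{tc}. We have not seen that version, and we know of no complete proof other than the topological one.

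Our proof replaces each letter by a step function on the positions of the word, equal to $2$ between the two occurrences of the letter, to $1$ at these occurrences, and to $0$ elsewhere. The form $p(w)$ becomes a sum of $2\times2$ determinants, one for each letter. The vectors that have to be orthogonal turn into functions symmetric on every erased segment, and so the determinants of mirror letters cancel. This works for all $\alpha$ at once and uses no topology.

The determinant formula is a rewriting of Turaev's definition, and it has close relatives. Intersection numbers are computed from Gauss diagrams in \cite[Lemma 4.2.1]{tv} and \cite[Lemma 3.2]{hnns}, with a correction term for linked chords. Gibson \cite[Sect.~4, 5]{gi} expresses them through two incidence matrices, which record the information contained in our step functions. The value $1$ at the endpoints absorbs the correction term. The vectors used for a surgery come from \cite{tc}, where cancellation of mirror letters is already applied to the pairings between surviving letters. Such cancellation is also used by Ilyutko and Manturov \cite{im} for another invariant. Our contribution is to see that it applies to the erased letters as well, which is where \cite{tc} needs topology, and that for a bridge it fails by at most two linear conditions per arch.

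Sect.~2 and 3 set up the two cobordism groups, following \cite{tc}. The main theorem (Theorem \ref{main}) is proved in Sect.~4. In Sect.~5 and 6 we prove the two metric estimates for arbitrary $\varphi$ (Theorems \ref{bridge} and \ref{weak}), which completes the solution of Turaev's problem. No result of the cited papers is assumed.

We fix a set $\alpha$ and an involution $\tau$ of $\alpha$, possibly with fixed points. We write $\pi$ for the abelian group generated by $\alpha$ subject to the relations $a+\tau(a)=0$, $a\in\alpha$.

\section{Nanowords, surgery, and cobordism}

\subsection{Nanowords}
A {\it nanoword} consists of a finite set $\A$ of letters, a labelling $\A\to\alpha$, $A\mapsto|A|$, and a word $w:\{1,\dots,n\}\to\A$ containing each letter exactly twice. The two {\it positions} of $A$ are denoted $i_A<j_A$. An isomorphism renames the letters and keeps their labels. The product of two nanowords is their concatenation, after their sets of letters are made disjoint. Reading $w$ backwards gives the nanoword $w^-$.

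\subsection{Surgery}\label{surgery}
A {\it factor} of $w$ is a set $\B\subset\A$ together with a partition of $P=w^{-1}(\B)$ into {\it blocks} of consecutive positions. Blocks may be adjacent. For $t\in P$, let $t^*$ be the mirror image of $t$ in its block. The factor is {\it even} if all blocks have even length, that is, if $t^*\ne t$ for all $t\in P$. For $B\in\B$, put $\varepsilon(B)=0$ if $i_B^*>j_B^*$ and $\varepsilon(B)=1$ otherwise. Thus $\varepsilon(B)=0$ means that $i_B,j_B$ lie in one block. The factor is {\it symmetric} if there is an involution $B\mapsto B^\iota$ of $\B$ such that
\begin{equation}\label{sym}
\{i_{B^\iota},j_{B^\iota}\}=\{i_B^*,j_B^*\},\qquad |B^\iota|=\tau^{\varepsilon(B)}(|B|)\qquad\text{for all }B\in\B .
\end{equation}
A {\it surgery} erases from $w$ the letters of an even symmetric factor.

\subsection{The group $\N_c$}
Nanowords are {\it cobordant} if they are related by isomorphisms, surgeries, the {\it third homotopy move}
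\begin{equation}\label{third}
\cdots AB\cdots AC\cdots BC\cdots\ \longmapsto\ \cdots BA\cdots CA\cdots CB\cdots
\end{equation}
where $|A|=|B|=|C|$, and the inverse moves. The other two homotopy moves in the definition of \cite{tc} need no separate mention. They erase a block $AA$, or blocks $AB$ and $BA$ with $|B|=\tau(|A|)$, and so they are surgeries.

Cobordism is compatible with the product, and $ww^-$ can be erased by a surgery with one block. Hence the cobordism classes form a group $\N_c$.

\section{$\alpha$-pairings and their cobordism}

\subsection{Pairings and fillings}
All our pairings are skew-symmetric. By an {\it $\alpha$-pairing} $p=(S,s,e)$ we thus mean a finite set $S=S^\circ\amalg\{s\}$, a labelling $A\mapsto|A|\in\alpha$ of the {\it letters} $A\in S^\circ$, and an alternating bilinear form $e:\ZZ S\times\ZZ S\to\pi$. Put $p^-=(S,s,-e)$. The sum $p_1\oplus p_2$ of $p_k=(S_k,s_k,e_k)$, $k=1,2$, has the letters $S_1^\circ\amalg S_2^\circ$ and the distinguished element $s_1+s_2$. Its form is the restriction of the orthogonal sum $e_1\oplus e_2$ on $\ZZ S_1\oplus\ZZ S_2$.

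The {\it short} vectors are the letters $A$, the sums $A+B$ with $|A|=|B|$, and the differences $A-B$ with $|A|=\tau(|B|)$, where $A,B$ are distinct letters. A {\it filling} $\lambda$ of $p$ consists of $s$ and of short vectors such that each letter occurs in exactly one of them. It is a basis of a subgroup $V_\lambda\subset\ZZ S$, which we equip with the restriction of $e$. The filling is {\it annihilating} if this restriction is zero. Two $\alpha$-pairings $p_1,p_2$ are {\it cobordant} if $p_1\oplus p_2^-$ has an annihilating filling.

\subsection{The group $\Psk$}
The next lemma condenses the argument of \cite[Lemma 5.4.1]{tc}. For the main theorem it is needed only to define the target group.

\begin{lemma}\label{compose}
Given fillings $\lambda$ of $p_1\oplus p_2^-$ and $\mu$ of $p_2\oplus p_3^-$, there are a filling $\nu$ of $p_1\oplus p_3^-$ and a homomorphism $V_\nu\to V_\lambda\oplus V_\mu$ preserving the forms.
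\end{lemma}

\begin{proof}
For $b_k\in\ZZ S_k$, say that $b_2$ {\it links} $b_1+b_3$ if $b_1+b_2\in V_\lambda$ and $b_2+b_3\in V_\mu$. It is enough to find a filling $\nu$ each of whose vectors is linked by some $b_2$. Indeed, the assignment $b_1+b_3\mapsto(b_1+b_2,\,b_2+b_3)$ then extends linearly from $\nu$ to $V_\nu$, and it preserves the forms because the terms involving $e_2$ cancel.

The vector $s_1+s_3$ is linked by $s_2$. Put $|{-A}|=\tau(|A|)$. Up to sign, a short vector has the form $a+b$, where $a$ is a signed letter and $b$ is either $0$ or a signed letter other than $\pm a$ with $|b|=|a|$. A letter $a_0\in S_1^\circ\amalg S_3^\circ$ occurs in one vector $\pm(a_0+a_1)$ of $\lambda$ or $\mu$. If $a_1\in\pm S_2^\circ$, it also occurs in one vector $\pm(a_1+a_2)$ of the other filling, and we continue in the same way. No letter is met twice, since $a_0$ occurs in only one vector and every letter in at most two. So the chain stops at some $a_m\notin\pm S_2^\circ$. The vector $a_0+a_m$ is short and is linked by $a_1+\dots+a_{m-1}$. If $a_m\neq0$, then starting from its letter gives the same chain backwards. Thus $s_1+s_3$ and one vector from each chain form the required filling.
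\end{proof}

The lemma shows that cobordism is transitive, and it is clearly symmetric. An isomorphism $A\mapsto A'$ from $p$ to $p'$ gives the annihilating filling $\{A+A'\}_{A\in S}$ of $p\oplus(p')^-$, so isomorphic pairings are cobordant. Annihilating fillings of two pairings combine into one of their sum. Hence the cobordism classes form an abelian group $\Psk$ under $\oplus$, with $p^-$ inverse to $p$.

\section{The homomorphism $\N_c\to\Psk$}

\subsection{The pairing of a nanoword}
Let $w$ be a nanoword with set of letters $\A$. For $A,B\in\A$, put $n_w(A,B)=1$ if $i_A<i_B<j_A<j_B$, put $n_w(A,B)=-1$ if $i_B<i_A<j_B<j_A$, and put $n_w(A,B)=0$ otherwise. Let $A\circ B\in\pi$ be the sum of $|D|$ over the letters $D$ with $i_A<i_D<j_A$ and $i_B<j_D<j_B$. Turaev's $\alpha$-pairing $p(w)=(S=\A\amalg\{s\},s,e_w)$ is defined by
\begin{align*}
e_w(A,B)&=2(A\circ B-B\circ A)+n_w(A,B)\,(|A|+|B|),\\
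e_w(A,s)&=\sum_{D\in\A}n_w(A,D)\,|D| .
\end{align*}

\begin{theor}[Turaev]\label{main}
The map $w\mapsto p(w)$ induces a group homomorphism $\N_c\to\Psk$.
\end{theor}

\subsection{Step functions}
We let every $a\in\ZZ S$ define an integer-valued function $a(t)$ on the positions of $w$, depending linearly on $a$, by
$$s(t)=1,\qquad A(t)=\sgn(t-i_A)-\sgn(t-j_A),$$
where $\sgn 0=0$. So $A(t)$ is $2$ for $i_A<t<j_A$, is $1$ for $t=i_A,j_A$, and is $0$ elsewhere. For $D\in\A$ and $a,b\in\ZZ S$, set
$$d_D(a,b)=\tfrac12\bigl(a(i_D)\,b(j_D)-a(j_D)\,b(i_D)\bigr).$$
This is an integer, because each of our functions has the same parity at $i_D$ and $j_D$. The following formula therefore makes sense even when $\pi$ has $2$-torsion.

\begin{lemma}\label{det}
For all $a,b\in\ZZ S$,
\begin{equation}\label{formula}
e_w(a,b)=\sum_{D\in\A}d_D(a,b)\,|D| .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are bilinear and alternating, so we compare them on the pairs $(A,s)$ and $(A,B)$ with $A\neq B$. For any letters $A,D$ we have $A(i_D)-A(j_D)=2n_w(A,D)$. This gives $d_D(A,s)=n_w(A,D)$ and $d_A(A,B)=d_B(A,B)=n_w(A,B)$. For $D\ne A,B$, the number $\frac12A(i_D)B(j_D)$ is $2$ if $D$ is counted in $A\circ B$ and is $0$ if not. So these $D$ together contribute $2(A\circ B-B\circ A)$.
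\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
In a product $w_1w_2$, the function of a letter of either word vanishes on the positions of the other. Thus \eqref{formula} gives $p(w_1w_2)=p(w_1)\oplus p(w_2)$. Isomorphic nanowords have isomorphic pairings. It remains to consider the two moves.

\smallskip
{\it Surgery.} Let $x$ be obtained from $w$ by a surgery, with notation as in Sect.~\ref{surgery}. We identify the positions of $x$ with the set $Q$ of positions of $w$ outside $P$, and we mark the generators of $p(x)$ with primes. For $B\in\B$, put
$$\lambda_B=B\quad\text{if }B^\iota=B,\qquad \lambda_B=B+(-1)^{\varepsilon(B)}B^\iota\quad\text{if }B^\iota\ne B .$$
In the first case $j_B=i_B^*$, because $*$ has no fixed points. By \eqref{sym}, the vectors
\begin{equation}\label{filling}
s+s',\qquad C+C'\ \ (C\in\A-\B),\qquad \lambda_B\ \ (\text{one $B$ from each orbit of $\iota$})
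\end{equation}
form a filling $\lambda$ of $p(w)\oplus p(x)^-$. We show that it is annihilating. Write a vector of $V_\lambda$ as $a+a'$, with $a$ coming from $p(w)$ and $a'$ from $p(x)$. Call it {\it balanced} if
$$a(t^*)=a(t)\ \text{ for all }t\in P,\qquad a(t)=a'(t)\ \text{ for all }t\in Q .$$

(i) {\it Any two balanced vectors $a+a'$, $b+b'$ are orthogonal.} The terms of \eqref{formula} with $D\notin\B$ add up to $e_x(a',b')$. Let $D\in\B$. If $D^\iota=D$, then $j_D=i_D^*$ and $d_D(a,b)=0$. Otherwise, $*$ carries the positions of $D$ to those of $D^\iota$, reversing their order exactly when $\varepsilon(D)=0$. Hence
$$d_{D^\iota}(a,b)=-(-1)^{\varepsilon(D)}d_D(a,b),\qquad\text{while}\qquad |D^\iota|=(-1)^{\varepsilon(D)}|D|\ \text{ in }\pi .$$
The terms of $D$ and $D^\iota$ cancel, and so $e_w(a,b)-e_x(a',b')=0$.

(ii) {\it The vectors \eqref{filling} are balanced.} The functions $s$ and $C$ are constant on each block and agree on $Q$ with $s'$ and $C'$. For $u\in P$, put $h_u(t)=\sgn(t-u)-\sgn(t-u^*)$. By \eqref{sym}, we have the equalities of functions
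\begin{equation}\label{h}
\lambda_B=h_{i_B}\quad\text{if }B^\iota=B,\qquad \lambda_B=h_{i_B}-h_{j_B}\quad\text{if }B^\iota\neq B .
\end{equation}
Each $h_u$ vanishes outside the block of $u$ and is symmetric about the midpoint of this block. So $\lambda_B$ is balanced.

By (i) and (ii), the pairings $p(w)$ and $p(x)$ are cobordant.

\smallskip
{\it The third homotopy move.} We check that \eqref{third} does not change the form (cf.\ \cite{tw}). Our functions change only at the six displayed positions, so $d_D$ is unchanged for $D\ne A,B,C$. As $|A|=|B|=|C|$, it suffices to see that $\delta=2(d_A+d_B+d_C)$ is unchanged. Any $E\in S-\{A,B,C\}$ takes constant values $k,l,m$ on the three displayed segments. The pairs $(a(i_D),a(j_D))$ are as follows.
$$
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{\text{before}}&\multicolumn{3}{c}{\text{after}}\\
a&D=A&D=B&D=C&D=A&D=B&D=C\\ \hline
A&(1,1)&(2,0)&(0,0)&(1,1)&(0,0)&(2,0)\\
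B&(0,2)&(1,1)&(2,0)&(2,2)&(1,1)&(2,2)\\
C&(0,0)&(0,2)&(1,1)&(0,2)&(0,0)&(1,1)\\
E&(k,l)&(k,m)&(l,m)&(k,l)&(k,m)&(l,m)
\end{array}
$$
Both halves of the table give $\delta(A,B)=\delta(A,C)=\delta(B,C)=4$ and
$$\delta(A,E)=l-k+2m,\qquad\delta(B,E)=3(m-k),\qquad\delta(C,E)=m-l-2k .$$
The last row is the same in both halves, so $\delta$ is also unchanged on pairs of elements of $S-\{A,B,C\}$. This proves the theorem. \qed

\subsection{Example}
Let $w=ABCACDBD$ with $|A|=\tau(|B|)$ and $|C|=|D|$. The blocks $AB$ and $CACDBD$ form an even symmetric factor. The filling \eqref{filling} consists of $s+s'$ and the vectors $A-B$ and $C+D$. Their functions
$$(1,1\mid 0,-1,-2,-2,-1,0)\qquad\text{and}\qquad(0,0\mid1,2,1,1,2,1)$$
are palindromic on both blocks.

\section{Bridges and the bridge metric}

\subsection{The genus}
From now on, $\varphi$ is an arbitrary additive homomorphism from $\pi$ to a commutative domain. Ranks of matrices are taken over the field of fractions. For a filling $\lambda$ of $p=(S,s,e)$, let $\sigma_\varphi(\lambda)$ be half the rank of the form $\varphi e$ on $V_\lambda$. The {\it genus} $\sigma_\varphi(p)$ is the minimum of $\sigma_\varphi(\lambda)$ over all fillings. Pulling back a form cannot increase its rank, so in Lemma \ref{compose} we have
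\begin{equation}\label{triangle}
\sigma_\varphi(\nu)\le\sigma_\varphi(\lambda)+\sigma_\varphi(\mu).
\end{equation}

\subsection{Bridges}
Consider a factor of $w$ and a length-preserving involution $\kappa$ on its set of blocks. Let $*$ now be the involution of $P$ which maps each block $I$ onto $\kappa(I)$ reversing the order. As before, put $\varepsilon(B)=0$ if $i_B^*>j_B^*$ and $\varepsilon(B)=1$ otherwise. These data form a {\it bridge} if $*$ has no fixed points and \eqref{sym} holds for some involution $\iota$ of $\B$. The two-element orbits of $\kappa$ are the {\it arches}. A {\it bridge move} erases the letters of a bridge; a surgery is the case with no arches.

Consider the sequences of isomorphisms, homotopy moves, bridge moves, and their inverses that lead from $w$ to $v$. The {\it bridge metric} $\rho_{br}(w,v)$ is the least total number of arches in such a sequence. The {\it bridge norm} is $\|w\|_{br}=\rho_{br}(w,\emptyset)$. Since $vv^-$ and $v^-v$ can be erased by surgeries, $\rho_{br}(w,v)=\|wv^-\|_{br}$.

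\begin{theor}\label{bridge}
For all nanowords $w,v$ and all $\varphi$,
$$\rho_{br}(w,v)\ge\sigma_\varphi\bigl(p(w)\oplus p(v)^-\bigr)/2 .$$
In particular, $\|w\|_{br}\ge\sigma_\varphi(p(w))/2$.
\end{theor}

For $\varphi:\pi\to\ZZ$ with $\varphi(\alpha)\subset\{\pm1\}$, these are Corollary 9.4.3 and Theorem 9.4.2 of \cite{tc}. The proof rests on the following lemma.

\begin{lemma}\label{arches}
For a bridge move $w\to x$ with $g$ arches, the vectors \eqref{filling} form a filling $\lambda$ of $p(w)\oplus p(x)^-$ with $\sigma_\varphi(\lambda)\le2g$.
\end{lemma}

\begin{proof}
In Sect.~\ref{proof}, the construction of $\lambda$, claim (i), and formula \eqref{h} used only \eqref{sym} and the absence of fixed points of $*$. They remain valid. The balanced vectors form the common kernel $V_0$ of the homomorphisms $\Phi:V_\lambda\to\ZZ^P$ and $\Psi:V_\lambda\to\ZZ^Q$ given by
$$\Phi(a+a')(t)=a(t)-a(t^*),\qquad\Psi(a+a')(t)=a(t)-a'(t).$$
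We claim that the image of each has rank at most $g$.

For $t,u\in P$,
$$h_u(t)-h_u(t^*)=\bigl[\sgn(t-u)+\sgn(t^*-u^*)\bigr]-\bigl[\sgn(t-u^*)+\sgn(t^*-u)\bigr].$$
The first bracket depends only on the blocks of $t$ and $u$: it is zero if these blocks coincide, and otherwise they determine both signs. The second bracket is the first with $u^*$ in place of $u$. The functions $s$ and $C$ are constant on blocks as well. By \eqref{h}, every function in the image of $\Phi$ is therefore constant on blocks. It also changes sign under $*$, so it is determined by one integer for each arch.

The map $\Psi$ kills $s+s'$ and $C+C'$, so its image lies in the span of the restrictions $h_u|_Q$. Such a restriction depends only on the block of $u$, and $h_{u^*}=-h_u$. Thus a block fixed by $\kappa$ gives zero, and each arch gives one generator. The claim follows.

So $V_\lambda/V_0$ is free abelian of rank at most $2g$, and a basis of $V_0$ extends to a basis of $V_\lambda$ by at most $2g$ vectors. By (i), the form vanishes on $V_0$. In this basis all non-zero entries of its matrix are covered by at most $2g$ rows and $2g$ columns. After applying $\varphi$, the matrix has rank at most $4g$.
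\end{proof}

\subsection{Proof of Theorem \ref{bridge}}\label{bridgeproof}
Take a sequence of moves from $w$ to $v$ with $g$ arches in all. Sect.~\ref{proof} gives an annihilating filling for each isomorphism and homotopy move, and Lemma \ref{arches} gives a filling for each bridge move. The filling of a move also serves for its inverse, with the opposite form. Composing these fillings by Lemma \ref{compose} and using \eqref{triangle}, we obtain a filling $\nu$ of $p(w)\oplus p(v)^-$ with $\sigma_\varphi(\nu)\le2g$. \qed

\subsection{Example}
If $\tau$ has a fixed point, then no $\varphi:\pi\to\ZZ$ sends all labels to $\pm1$, but Theorem \ref{bridge} still applies. Let $\tau$ be the identity, and take the nanoword $w=ABCBAC$ of \cite[Sect.~7.5]{tc} with three distinct labels. The only filling of $p(w)$ is $\{s,A,B,C\}$, and the matrix of $\varphi e_w$ has Pfaffian $\varphi(|C|)\,\varphi(|A|+|B|)$. Choose $\varphi:\pi\to\ZZ/2\ZZ$ sending $|A|,|B|,|C|$ to $1,0,1$. Then $\sigma_\varphi(p(w))=2$ and $\|w\|_{br}\ge1$. Equality holds, because erasing $C$ is a bridge move with one arch and $ABBA$ can be erased by a surgery.

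\section{Circular shifts and the weak bridge pseudo-metric}

\subsection{Shifts}
The {\it circular shift} turns a nanoword $AyAz$, where $y,z$ are words, into $y\overline Az\overline A$, where $|\overline A|=\tau(|A|)$. The {\it weak bridge pseudo-metric} $\rho_{wbr}$ is defined like $\rho_{br}$, with shifts and their inverses admitted as further moves having no arches.

\begin{theor}\label{weak}
For all nanowords $w,v$ and all $\varphi$,
$$\rho_{wbr}(w,v)\ge\bigl(\sigma_\varphi(p(w)\oplus p(v)^-)-1\bigr)/2 .$$
\end{theor}

This extends \cite[Theorem 10.2.1]{tc} to all $\varphi$. We derive it from Lemma \ref{arches} by Turaev's method of weak fillings \cite[Sect.~11]{tc}.

\subsection{Proof of Theorem \ref{weak}}
A {\it weak filling} $\lambda$ of $(p_1,p_2^-)$ is obtained from a filling $\lambda^0$ of $p_1\oplus p_2^-$ by adding to each short vector an element of $\ZZ s_1+\ZZ s_2$. We define $V_\lambda\subset\ZZ S_1\oplus\ZZ S_2$ and $\sigma_\varphi(\lambda)$ as before, using the form $e_1\oplus(-e_2)$. We have $V_{\lambda^0}\subset V_\lambda+\ZZ s_1$, and one extra generator adds one row and one column to the matrix of the form. Hence
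\begin{equation}\label{one}
\sigma_\varphi(p_1\oplus p_2^-)\le\sigma_\varphi(\lambda^0)\le\sigma_\varphi(\lambda)+1 .
\end{equation}

Lemma \ref{compose} and \eqref{triangle} hold for weak fillings. To see this, run the proof of the lemma for $\lambda^0,\mu^0$. Let $b_1+b_3$ be one of the resulting short vectors, linked by $b_2$. Since $V_{\lambda^0}\subset V_\lambda+\ZZ s_1$ and $V_{\mu^0}\subset V_\mu+\ZZ s_3$, the same $b_2$ links $b_1+ks_1+b_3+ls_3$ with respect to $\lambda,\mu$, for suitable integers $k,l$. These vectors and $s_1+s_3$ form the required weak filling $\nu$.

Now consider a shift from $w=AyAz$ to $x=y\overline Az\overline A$. Identify the positions of the two words by the rotation, and mark the generators of $p(x)$ other than $\overline A$ with primes. As functions, $s=s'$, $C=C'$ for $C\ne A$, and $A=2s'-\overline A$. The shift reverses both the order of the positions of $A$ and the sign of its label in $\pi$, and it affects no other term of \eqref{formula}. So \eqref{formula} is the same expression in the functions for $w$ and for $x$. The form therefore vanishes on the weak filling of $(p(w),p(x)^-)$ consisting of
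$$s+s',\qquad C+C'\ \ (C\in\A-\{A\}),\qquad A-\overline A+2s' .$$

Given any sequence of moves from $w$ to $v$ with $g$ arches in all, we now argue as in Sect.~\ref{bridgeproof} and obtain a weak filling $\nu$ of $(p(w),p(v)^-)$ with $\sigma_\varphi(\nu)\le2g$. By \eqref{one}, $\sigma_\varphi(p(w)\oplus p(v)^-)\le2g+1$. \qed

\section{Further directions}

1. The proof of Lemma \ref{arches} produces a direct summand of corank at most $2g$ on which the $\pi$-valued form itself vanishes. Can this give better estimates of the bridge norm than all the genera $\sigma_\varphi$?

2. We have not considered the image of $\N_c\to\Psk$, which is the subject of Problem 2 in \cite[Sect.~15]{tc}. Does formula \eqref{formula} help to describe it?

\begin{thebibliography}{9}

\bibitem{gi} A. Gibson, {\it Coverings, composites and cables of virtual strings}, arXiv:0808.0396.

\bibitem{hnns} R. Higa, T. Nakamura, Y. Nakanishi, S. Satoh, {\it The intersection polynomials of a virtual knot I: Definitions and calculations}, arXiv:2102.12067.

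\bibitem{im} D. P. Ilyutko, V. O. Manturov, {\it Cobordisms of free knots and Gauss words}, arXiv:0904.2862.

\bibitem{tv} V. Turaev, {\it Virtual strings}, Ann. Inst. Fourier 54 (2004), 2455--2525.

\bibitem{tw} V. Turaev, {\it Topology of words}, arXiv:math/0503683.

\bibitem{tc} V. Turaev, {\it Cobordisms of words}, arXiv:math/0511513. Numbering refers to the revised arXiv version.

\end{thebibliography}
\end{document}
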